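# Principal cones in Weyl arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito proved that, among the cones cut out of the braid arrangement by the edges of a tree, two "principal" cones contain strictly the most chambers. We extend this to a monotonicity theorem for Weyl groups. If every reflecting hyperplane meeting a convex union of chambers $D$ also meets another such union $C$, then $D$ has at most as many chambers as $C$. We prove this for all Weyl groups without a factor $E_8$, and settle the equality case in the classical types. In every Weyl group, including $E_8$, the number of chambers of $C$ is determined by the hyperplanes that meet it. We also answer the question that closes Saito's paper.

## 1. Introduction

Let $W$ be a finite reflection group on a Euclidean space $V$, with root system $\Phi$ and reflecting hyperplanes $H_\alpha$. A *Coxeter cone* is a nonempty intersection $C$ of open half-spaces $\{x:(\alpha,x)>0\}$ with $\alpha\in\Phi$. We write

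- $\sigma(C)$ for the number of chambers in $C$;
- $T(C)$ for the set of reflecting hyperplanes that meet $C$;
- $A(C)$ for the set of roots that are positive on $C$.

Thus $H_\alpha\notin T(C)$ exactly when $\alpha\in\pm A(C)$. For the symmetric group, Coxeter cones correspond to posets, $\sigma$ counts linear extensions, and $T$ is the set of incomparable pairs.

### Previous results

Saito [Sa, Theorem 3.2] proved that the two bipartite orientations of a tree have strictly more linear extensions than all its other orientations. He conjectured the same for connected bipartite graphs. That case had already been solved by Stachowiak [St1].

The most general known form of this theorem is also in type $A$: the number of linear extensions depends only on the incomparability graph, and increases strictly with it. See Stanley [Sta], Edelman–Hibi–Stanley [EHS], Stachowiak [St2] and Iriarte [I]. In particular, the optimal orientations of a comparability graph are exactly the transitive ones [I]. Sidorenko [Si] proved related multiplicative inequalities.

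Outside type $A$, Springer [Sp] found the largest region cut out by the walls of a single chamber. Gaetz and Gao [GG1] constructed an insertion map in type $B$. The non-strict type $B$ inequality below can be deduced from their map. Their recent paper [GG2] extends Sidorenko's inequality for complementary weak order intervals to all finite Coxeter groups. That result does not compare the regions of a subarrangement.

### New results

**Theorem 1.** Let $C$ and $D$ be Coxeter cones of a Weyl group $W$.

**(a)** If $W$ has no factor of type $E_8$ and $T(D)\subseteq T(C)$, then $\sigma(D)\le\sigma(C)$.

**(b)** If all factors of $W$ are of classical type and $T(D)\subsetneq T(C)$, then $\sigma(D)<\sigma(C)$.

**(c)** For every Weyl group, $T(D)=T(C)$ implies $\sigma(D)=\sigma(C)$.

To my knowledge, (a) is new in types $D_n,E_6,E_7,F_4$, part (c) is new in those types and in $E_8$, and (b) is new in types $B_n$ and $D_n$.

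To recover Saito's formulation, let $\mathcal H$ be any set of reflecting hyperplanes. Call a region of $\mathcal H$ *principal* if every reflecting hyperplane outside $\mathcal H$ meets it. Theorem 1(a) says that a principal region has the maximal number of chambers. In the classical types, (b) says that if a principal region exists, then every non-principal region is strictly smaller. When $\mathcal H$ is the edge set of a tree, the principal regions are Saito's two principal cones, because any other orientation has a directed path of length two.

The second theorem holds for all finite reflection groups. It contains both Saito's theorem and Springer's. The *graph* of a set of roots joins two roots when they are not orthogonal.

**Theorem 2.** Let $W$ be any finite reflection group. Let $A\subseteq\Phi$ have pairwise nonnegative inner products, and let its graph have $c$ components. Then exactly $2^c$ regions of $\{H_\alpha:\alpha\in A\}$ have the maximal number of chambers. They are the regions on which all roots of any one component have the same sign.

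The non-strict inequality here also follows from Slepian's lemma [Sl]. We give a short injective proof that yields strictness.

Saito [Sa, §6] asked whether every system of coordinate hyperplanes made of reflecting hyperplanes has a unique largest orthant, up to sign. He recorded the answer in types $A$, $B$ and $I_2(p)$.

**Corollary 3.** For irreducible $W$, the answer is yes exactly in types $A_n$ and $I_2(p)$ with $p$ odd. In every type, the largest orthant is unique up to sign whenever the graph of the system is a tree.

### Method

We sort chambers by a variant of the noninvertible Bender–Knuth toggles of Barkley, Defant, Hodges, Kravitz and Lee [BDHKL]. In types $A$ and $B$ this is essentially promotion, as used in [EHS, GG1]. The induction on rank follows the type $A$ argument given in [I].

In those two types, the starting points of trajectories with a common end lie along a chain. This fails already in type $D$. The new ingredient is the description of two trajectories with a common end in Section 3.

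Standard facts about root systems are in [H]. We often use two of them. The stabilizer of a point is generated by the reflections it contains. In a crystallographic system, the sum of two non-opposite roots with negative inner product is a root.

## 2. A sorting process

In Sections 2 and 3, $\Phi$ is irreducible and crystallographic, $C$ is a Coxeter cone, and $A=A(C)$. Every root that is a nonnegative combination of elements of $A$ lies in $A$. In particular,

$$\alpha,\beta\in A,\quad(\alpha,\beta)\le0\quad\Longrightarrow\quad s_\alpha\beta\in A. \tag{1}$$

The same holds for $-A$.

Fix a chamber $F$, with positive roots $\Phi^+$, and a vector $\omega\in\overline F$ of one of the following kinds. The *level* of a root $\beta$ is $(\beta,\omega)$.

- **Case M.** The vector $\omega$ is a minuscule coweight: all levels lie in $\{0,\pm1\}$, and not all are $0$. Such a vector exists in types $A_n,B_n,D_n,E_6,E_7$.
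- **Case H.** The type is $F_4$ or $E_8$, and $\omega=\theta$ is the highest root, with $(\theta,\theta)=2$. All roots other than $\pm\theta$ have level $0$ or $\pm1$.

Fix a generic $\xi\in F$ and call $(\beta,\xi)$ the *height* of $\beta$. List the roots of level $1$ as $\beta_1,\dots,\beta_m$ in order of decreasing height, and put $r_k=s_{\beta_k}$.

If $(\beta_i,\beta_j)<0$, then $\beta_i+\beta_j$ is a root of level $2$. So we are in Case H, $\beta_i+\beta_j=\theta$, and $(\beta_i,\beta_j)=1-(\beta_i,\beta_i)$. Hence both roots are long and their inner product is $-1$. We then call $i$ and $j$ *partners*. In Case M there are no partners.

For $0\le k\le m$, put

$$P_k=\Phi^+\setminus\{\beta_{k+1},\dots,\beta_m\},\qquad S_k=\{u\in W:\ uP_k\cap(-A)=\emptyset\}.$$

Then $S_0\supseteq\dots\supseteq S_m=\{u:uF\subseteq C\}$. The set $P_{k-1}$ contains every positive root of level $0$, and every root of positive level that is higher than $\beta_k$.

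**Lemma 4.** Let $u\in S_{k-1}$ with $u\beta_k\in-A$, and put $u'=ur_k$.

1. If $\gamma\in\Phi^+$ and $u'\gamma\in-A$, then $(\gamma,\beta_k)\ge0$ and $u\gamma\in-A$. In particular, $u'\in S_k$.
2. If $j>k$ and $u'\beta_j\in A$, then $(\beta_j,\beta_k)\le0$ and $u\beta_j\in A$.

*Proof.* For part 1, we have $u(r_k\gamma)\in-A$, so $r_k\gamma\notin P_{k-1}$. If $(\gamma,\beta_k)<0$, then $r_k\gamma=\gamma+c\beta_k$ with $c\ge1$, and this root lies in $P_{k-1}$. Hence $(\gamma,\beta_k)\ge0$. Now (1), applied to $u\beta_k$ and $ur_k\gamma$ in $-A$, gives $u\gamma\in-A$. Thus $\gamma\notin P_{k-1}$. Also $u'\beta_k\in A$, so $u'\in S_k$.

For part 2, we have $u(-r_k\beta_j)\in-A$, so $-r_k\beta_j\notin P_{k-1}$. If $(\beta_j,\beta_k)>0$, then $-r_k\beta_j=c\beta_k-\beta_j$ with $c\ge1$. For $c=1$ this is a positive root of level $0$. For $c\ge2$ it has positive level and is higher than $\beta_k$. Both are impossible, so $(\beta_j,\beta_k)\le0$. Now (1), applied to $u'\beta_k$ and $u'\beta_j$, gives $u\beta_j\in A$. ∎

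The *trajectory* of $u\in S_0$ is the sequence $u_0=u,u_1,\dots,u_m$ given by

$$u_k=\begin{cases}u_{k-1}r_k&\text{if }u_{k-1}\beta_k\in-A,\\ u_{k-1}&\text{otherwise.}\end{cases}$$

By Lemma 4, $u_k\in S_k$. So the *end* $u_m$ is a chamber of $C$. Put

$$R=\{k:u_{k-1}\beta_k\in-A\},\qquad Q=\{k:u_{k-1}\beta_k\in A\}.$$

Then $k\in R\cup Q$ if and only if $u_k\beta_k\in A$. Applying Lemma 4 repeatedly, backwards from step $j$, gives

$$(\beta_k,\beta_j)\ge0\quad\text{for }k,j\in R, \tag{2}$$

$$(\beta_k,\beta_j)\le0\quad\text{for }k\in R,\ j\in Q,\ k<j. \tag{3}$$

For a set $I$ of indices, let $r_I$ be the product of the $r_i$ with $i\in I$, the indices decreasing from left to right. Write $I_{>t}=\{i\in I:i>t\}$, and similarly $I_{<t}$.

Call a pair $(z,I)$ with $z\in W$ a *ladder* if the roots $\beta_i$ $(i\in I)$ have pairwise nonnegative inner products and all the *rungs*

$$\delta_i=z\,r_{I_{>i}}\,\beta_i\qquad(i\in I)$$

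lie in $A$. For example, $(u_m,R)$ is a ladder. A consecutive segment of a ladder, started at the appropriate element of $W$, is again a ladder. Since $r_i\omega=\omega-\beta_i^\vee$, telescoping gives

$$z\omega-zr_I\omega=\sum_{i\in I}\delta_i^\vee. \tag{4}$$

**Lemma 5.** Let $(z,I)$ be a ladder, and let $\gamma$ be a root with $(\gamma,\beta_i)\ge0$ for all $i\in I$. If $zr_I\gamma\in A$, then $z\gamma\in A$.

*Proof.* Let $i=\min I$ and $y=zr_{I_{>i}}$. The roots $y\beta_i$ and $yr_i\gamma$ lie in $A$ and have inner product $-(\gamma,\beta_i)\le0$. By (1), $y\gamma\in A$. Repeat with $I\setminus\{i\}$. ∎

## 3. Two trajectories with the same end

Let $u,v\in S_0$ satisfy $u_m=v_m$. Let $R,Q$ be the sets attached to $u$, and $R',Q'$ those attached to $v$. Put

$$K=R\cap R',\quad I=R\setminus R',\quad I'=R'\setminus R,\quad z_t=u_mr_{K_{>t}},\quad z=z_0.$$

**Lemma 6.** We have $I\subseteq Q'$ and $I'\subseteq Q$. Moreover, for all $t$:

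1. $\beta_c\perp\beta_i$ whenever $c\in K$, $i\in I\cup I'$ and $c<i$.
2. $u_t=z_tr_{I_{>t}}$ and $v_t=z_tr_{I'_{>t}}$, and both $(z_t,I_{>t})$ and $(z_t,I'_{>t})$ are ladders.
3. $(\beta_i,\beta_j)\le0$ for $i\in I$ and $j\in I'$.
4. $z_t\beta_i\in A$ for all $i\in I\cup I'$.

*Proof.* We prove the two inclusions by descending induction. Suppose they hold for indices greater than $t$.

For $i>t$, part 1 follows from (2) for one trajectory and (3) for the other. So in $u_t=u_mr_{R_{>t}}$, each factor indexed by $I$ commutes with the factors indexed by $K$ to its right. This gives $u_t=z_tr_{I_{>t}}$. The same orthogonality gives

$$z_tr_{I_{>i}}\beta_i=u_i\beta_i\in A\qquad(i\in I_{>t}).$$

The same applies to $v$. So part 2 holds for this $t$.

Now let $t\in I$; the case $t\in I'$ is symmetric. Since $u_t\beta_t\in A$, (2) and Lemma 5 give $z_t\beta_t\in A$. By (3), $(\beta_t,\beta_j)\le0$ for every $j\in I'_{>t}$. If all these products vanish, then $v_t\beta_t=z_t\beta_t\in A$. Otherwise exactly one is nonzero, namely the one where $j$ is the partner of $t$. In that case

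$$v_t\beta_t=z_tr_{I'_{>j}}(\beta_t+\beta_j)=z_t\beta_t+z_tr_{I'_{>j}}\beta_j,$$

which is a sum of two elements of $A$ and so lies in $A$. In both cases $t\in R'\cup Q'$, and hence $t\in Q'$. This proves the inclusions and parts 1 and 2.

Part 3 follows from the inclusions and (3).

For part 4, let $i\in I$, say. If $i>t$, apply Lemma 5 to the rung indexed by $i$. If $i\le t$, Lemma 5 for the ladder $(u_t,R\cap(i,t])$ turns $u_i\beta_i\in A$ into $u_t\beta_i\in A$. Lemma 5 for $(z_t,I_{>t})$ then gives $z_t\beta_i\in A$. ∎

The next lemma is needed only in Case H.

**Lemma 7.** Suppose that $j\in I'$ has a partner $k\in I$.

1. For $h\in I'\setminus\{j\}$ we have $(\beta_h,\beta_k)=0$ and $(\beta_h,\beta_j)=1$.
2. If $j\ne\min I'$ and $l=\max I'_{<j}$, then $\beta_l$ is long and $(\beta_h,\beta_l)=1$ for all $h\in I'_{<l}$.

The same holds with $I$ and $I'$ interchanged.

*Proof.* Part 1 follows from Lemma 6(3), the uniqueness of partners, and $\beta_j=\theta-\beta_k$.

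Suppose that part 2 fails. If $\beta_l$ is short, put $i=l$. Otherwise let $i$ be the largest element of $I'_{<l}$ with $(\beta_i,\beta_l)\ne1$; then $(\beta_i,\beta_l)=0$ by (2). In either case, neither $i$ nor $l$ has a partner in $I$, because partners are long and because of part 1. Put

$$\kappa=\beta_l+\beta_i-\beta_j,\qquad \rho=\theta-\beta_l-\beta_i=\beta_k-\kappa.$$

If $i=l$, then $\kappa=-r_l\beta_j$. Otherwise $\kappa$ is the sum of the roots $\beta_l-\beta_j$ and $\beta_i$, whose inner product is $-1$. So $\kappa$ is a root of level $1$. Since $(\kappa,\beta_k)=1$, the vector $\rho=-r_k\kappa$ is a root of level $0$.

*The root $\rho$ is positive.* Suppose first that $i\ne l$ and $\beta_i$ is short. The vectors $\beta_l+2\beta_i$ and $\theta+\beta_j$ both have squared length $6$, and their inner product is $6$. So they are equal, and $\rho=\beta_i-\beta_j$ is positive.

In the other cases we have $r_{I'\cap[i,l]}\,\rho=\theta$. This is immediate if $i=l$. If $i\ne l$ and both roots are long, then $r_i\rho=\theta-\beta_l$. The intermediate reflections fix this vector by the choice of $i$, and $r_l$ sends it to $\theta$. Now $r_j\theta=\beta_k$, which is fixed by $r_{I'_{>j}}$. So Lemma 6 gives

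$$v_{i-1}\rho=z_{i-1}\beta_k\in A.$$

Since $v_{i-1}\in S_0$, the root $\rho$ is positive.

*A contradiction.* The root $\kappa$ is higher than $\beta_j$, and $\beta_k=\kappa+\rho$ is higher still. So $k<j$. By Lemma 6(1), any $c\in K$ with $c<k$ would have $\beta_c$ orthogonal to $\beta_j+\beta_k=\theta$. There is therefore no such $c$, and $z_{k-1}=z$.

Let $y=zr_{I'_{>j}}$. The root $y(\beta_l-\beta_j)$ is a rung, and $y\beta_i\in A$ by Lemma 5. Hence $y\kappa\in A$. For $h>j$, the vector $\kappa+\beta_h$ is lower than $\beta_k+\beta_j=\theta$, so $(\kappa,\beta_h)\ge0$. Lemma 5 now gives $z\kappa\in A$.

Finally, each of $\beta_i,\beta_l,\beta_j$ is orthogonal to $\beta_h$ for $h\in I\setminus\{k\}$, and so is $\kappa$. Therefore

$$u_{k-1}\rho=zr_{I_{>k}}r_k\rho=-z\kappa\in-A.$$

This contradicts $u_{k-1}\in S_0$. ∎

**Proposition 8.** If distinct $u,v\in S_0$ have the same end, then some root of $A$ has strictly opposite signs at $\lambda=u\omega$ and $\mu=v\omega$.

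*Proof.* By Lemma 6, $(z,I)$ and $(z,I')$ are ladders, $u=zr_I$ and $v=zr_{I'}$. Since $u\ne v$, the set $I\cup I'$ is nonempty.

*Suppose first that no element of $I$ has a partner in $I'$.* Then the rungs of the two ladders span orthogonal subspaces. Write $z\omega-\lambda$ and $z\omega-\mu$ as in (4). Within each sum, repeatedly replace two coroots with negative inner product by their sum, which is again the coroot of an element of $A$. Subtracting the two results gives

$$\lambda-\mu=\gamma_1^\vee+\dots+\gamma_a^\vee,\qquad a\ge1,$$

where the $\gamma_h$ have pairwise nonnegative inner products. Those coming from $I'$ lie in $A$, and those coming from $I$ lie in $-A$. For every $h$ we get $(\gamma_h,\lambda)-(\gamma_h,\mu)\ge2$.

In Case M, this forces $(\gamma_h,\lambda)=1$ and $(\gamma_h,\mu)=-1$. The proof is then complete.

In Case H, suppose that no $\gamma_h$ has strictly opposite signs at $\lambda$ and $\mu$. Then each takes the pair of values $(2,0)$ or $(0,-2)$. So $\lambda\perp\mu$, and the list of the $\gamma_h$ consists of $\lambda$ and $-\mu$. Since $\theta\in P_0$, neither $\lambda$ nor $\mu$ lies in $-A$. Hence $\lambda$ comes from $I'$ and $-\mu$ comes from $I$. This gives $z\theta=\lambda+\mu$, which is impossible because the right side has squared length $4$.

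*Now allow partners.* Let $j\in I'$ have a partner in $I$, with $j\ne\min I'$, and let $l=\max I'_{<j}$. We claim that deleting $j$ from $I'$ leaves a ladder with the same sum (4).

The rungs with index greater than $j$ do not change. The new rung at $l$ is $\delta_l+\delta_j$, which lies in $A$, and these three roots are long. By Lemma 7, $r_l\beta_j=\beta_j-\beta_l$ is orthogonal to every $\beta_h$ with $h\in I'_{<l}$. So $r_j$ fixes $r_lx$ for every $x$ in the span of those roots, and their rungs do not change either. This proves the claim.

Delete all such $j$, in decreasing order. Do the same in $I$, where partners are always taken in the original sets. The vectors $zr_I\theta=\lambda$ and $zr_{I'}\theta=\mu$ are unchanged. If no pair of partners remains, the first part of the proof applies.

Otherwise the remaining pair is $k=\min I$, $j=\min I'$. By Lemma 7(1), $\lambda=z\beta_j$ and $\mu=z\beta_k$. Then $\lambda\in A$ by Lemma 6(4), and $(\lambda,\lambda)>0>(\lambda,\mu)$. ∎

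## 4. Proof of Theorem 1(a) and (c)

For $\lambda\in W\omega$, let $\Phi_\lambda=\Phi\cap\lambda^\perp$. This root system has smaller rank than $\Phi$. Let $C_\lambda$ be the Coxeter cone of $\Phi_\lambda$ defined by $A\cap\Phi_\lambda$; we compute $\sigma(C_\lambda)$ and $T(C_\lambda)$ in $\Phi_\lambda$. Since $C\subseteq C_\lambda$, the set $T(C_\lambda)$ consists exactly of the hyperplanes of $\Phi_\lambda$ that lie in $T(C)$.

The map $u\mapsto u\Phi^+\cap\Phi_\lambda$ is a bijection from $\{u:u\omega=\lambda\}$ to the set of positive systems of $\Phi_\lambda$. So exactly $\sigma(C_\lambda)$ elements $u\in S_0$ satisfy $u\omega=\lambda$, provided in Case H that $\lambda\notin-A$. Sending each such $u$ to its end and using Proposition 8, we obtain the following.

**Proposition 9.** Let $X\subseteq W\omega$ be such that no root of $A$ takes both a positive and a negative value on $X$. In Case H, assume also that $X\cap(-A)=\emptyset$. Then

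$$\sum_{\lambda\in X}\sigma(C_\lambda)\le\sigma(C).$$

In type $A$ with $\omega=e_1$, this is the antichain inequality of [EHS]. In general the hypothesis cannot be weakened to incomparability in the order generated by $A$. For $C=\{x_3>|x_1|\}$ in type $D_3$, the points $\pm e_1$ are incomparable, but they contribute $4+4$, while $\sigma(C)=6$.

**Proof of (a).** We induct on the rank, the case of rank $0$ being trivial. Coxeter cones of a reducible group are products, so we may assume that $\Phi$ is irreducible. The statement depends only on the hyperplanes, so type $C_n$ reduces to type $B_n$. In type $G_2$ it is clear, because $\sigma(C)=|T(C)|+1$ unless $C$ is the whole plane. In the remaining types, choose $\omega$ as in Section 2.

Let $X=W\omega\cap\overline D$. Since $T(D)\subseteq T(C)$, no root of $A$ takes both signs on $X$.

In type $F_4$, the set $X$ cannot contain both some $\alpha\in A$ and some $\alpha'\in-A$. Suppose it does. Then $(\alpha,\alpha')\ge0$, since $\alpha$ does not take both signs on $X$. If $(\alpha,\alpha')=1$, then $\alpha-\alpha'$ is a root. If $(\alpha,\alpha')=0$, then $(\alpha-\alpha')/2$ is a short root of $F_4$. This root lies in $A$ and has opposite signs at $\alpha$ and $\alpha'$, a contradiction. So, after replacing $C$ by $-C$ if necessary, we have $X\cap(-A)=\emptyset$.

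Every chamber $uF\subseteq D$ has $u\omega\in X$. At most $\sigma(D_\lambda)$ of these chambers have $u\omega=\lambda$. Also $T(D_\lambda)\subseteq T(C_\lambda)$. Induction and Proposition 9 therefore give

$$\sigma(D)\le\sum_{\lambda\in X}\sigma(D_\lambda)\le\sum_{\lambda\in X}\sigma(C_\lambda)\le\sigma(C). \tag{5}$$

This proves (a). ∎

**Proof of (c).** By (a), only type $E_8$ remains. By symmetry it suffices to show that $\sigma(D)\le\sigma(C)$. Let $X=W\theta\cap\overline D$. Each $\Phi_\lambda$ has type $E_7$. So if $X$ misses $A$ or misses $-A$, then (5) holds as before.

Suppose instead that $\alpha\in X\cap A$ and $\alpha'\in X\cap(-A)$. Let $B=A(D)$, so that $\pm B=\pm A$. A root of $\pm A$ that is positive at a point of $X$ lies in $B$, and is then nonnegative on all of $X$. In particular $\alpha,\alpha'\in B$. Colour an element of $B$ *red* if it lies in $A$, and *blue* otherwise.

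We claim that $\alpha$ and $\alpha'$ lie in different components of the graph of $B$.

If $\delta$ is a blue neighbour of $\alpha$, then $(\delta,\alpha)=1$. So $\alpha-\delta$ lies in $A$ and is positive at $\alpha$. It is therefore a red element of $B$, and $(\alpha-\delta,\alpha')\ge0$. This rules out $\delta=\alpha'$, so $\alpha\perp\alpha'$. It then also shows that $\delta\perp\alpha'$. Symmetrically, every red neighbour of $\alpha'$ is orthogonal to $\alpha$.

Hence a shortest path $\alpha=\delta_0,\delta_1,\dots,\delta_n=\alpha'$ would have $n\ge3$. If $\delta_1$ is blue, replace it by $\alpha-\delta_1$, which is still adjacent to $\delta_0$ and $\delta_2$. Doing the same at the other end, we may assume that $\delta_1$ is red and $\delta_{n-1}$ is blue. So for some $i$ with $1\le i\le n-2$, the root $\delta_i$ is red and $\delta_{i+1}$ is blue.

The root $s_{\delta_i}\delta_{i+1}$ lies in $\pm B$. This follows from (1) for $B$ if $(\delta_i,\delta_{i+1})<0$, and from (1) for $A$ otherwise. It is orthogonal to neither $\delta_{i-1}$ nor $\delta_{i+2}$, so it gives a shorter path. This proves the claim.

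Thus $B=B_1\sqcup B_2$, where the parts are nonempty and span orthogonal subspaces $U_1$ and $U_2$. The root system $\Phi'=\Phi\cap(U_1\cup U_2)$ has no factor $E_8$. Both $C$ and $D$ are Coxeter cones of $\Phi'$, and the same hyperplanes of $\Phi'$ meet them. By (a), they contain equally many chambers of $\Phi'$. So they have the same solid angle, and $\sigma(D)=\sigma(C)$. ∎

## 5. Proof of Theorem 1(b)

We again induct on the rank. We may assume that $\Phi$ has type $A$, $B$ or $D$ in the standard coordinates, and we take $\omega=e_1$. The elements of $W\omega$ are signed coordinate vectors.

Suppose that $\sigma(D)=\sigma(C)$, and choose $\tau\in A(D)$ with $H_\tau\in T(C)$. All the inequalities in (5) are then equalities. By induction, $\tau\notin\Phi_\lambda$ for each $\lambda\in X$, so $(\tau,\lambda)=1$ on $X$. Equality in Proposition 9 means that every chamber of $C$ is the end of some $u\in S_0$ with $u\omega\in X$.

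Choose a point $p\in C\cap H_\tau$ lying on no other reflecting hyperplane. For $\mu\in W\omega$ with $(\tau,\mu)=-1$, define $v^\mu\in W$ by

$$v^\mu\omega=\mu,\qquad v^\mu\Phi^+\cap\Phi_\mu=\{\gamma\in\Phi_\mu:(\gamma,p)>0\}.$$

Then $v^\mu\in S_0$, so it has the same end as some $u^\mu\in S_0$ with $u^\mu\omega\in X$.

If $(\tau,\tau)=2$, the only roots with strictly opposite signs at $\mu$ and $\mu+\tau$ are $\pm\tau$. Neither lies in $A$, so $u^\mu\omega\ne\mu+\tau$ by Proposition 8. In particular, $X$ is then not a single point $a$, as one sees by taking $\mu=a-\tau$. This settles type $A$ and leaves two possibilities:

- the type is $B$, $\tau=a$ and $X=\{a\}$;
- the type is $B$ or $D$, $\tau=a+b$ and $X=\{a,b\}$.

In both, $u^{-a}\omega=a$.

**Claim.** There is a signed coordinate vector $q_a$, positive on $C$, for which one of the following holds.

(i) $q_a=\pm a$.

(ii) $q_a\perp a$ and $q_a\pm a\in A$. Moreover, $(y,p)>(q_a,p)$ whenever $y\perp a,q_a$ and $q_a+y\in A$.

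*Proof of the claim.* Apply Lemma 6 to $u=u^{-a}$ and $v=v^{-a}$. If $I$ or $I'$ is empty, then (4) shows that $a$ has constant sign on $C$. This gives (i).

Otherwise both sets are nonempty, and their roots are mutually orthogonal. The only orthogonal pairs of level $1$ roots are the pairs $e_1\pm e_h$. So $I=\{i\}$, $I'=\{j\}$ and $\{\beta_i,\beta_j\}=\{e_1\pm e_h\}$. Put $q_a=ze_1$. The two rungs are $q_a\pm a$, so $q_a$ is positive on $C$.

The element $vu^{-1}=zr_jr_iz^{-1}$ negates $a$ and $q_a$, and fixes their orthogonal complement. Since $u\in S_0$, every root of $A\cap\Phi_a$ lies in $u\Phi^+$. Its image under $vu^{-1}$ is therefore positive at $p$. The image of $q_a+y$ is $y-q_a$, which gives (ii). ∎

Suppose that $\tau=a$. Then (i) contradicts $H_\tau\in T(C)$. In case (ii), $q_a$ is itself a root of $A$, and taking $y=0$ gives $0>(q_a,p)$, which is false.

So $\tau=a+b$, and the claim also provides $q_b$. The hyperplane $H_{a-b}$ meets $D$, so both $H_{a+b}$ and $H_{a-b}$ meet $C$. Hence (i) cannot hold for both $a$ and $b$. Say (ii) holds for $a$. Then $q_a\ne\pm b$, and

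$$(q_a,p)>|(a,p)|=|(b,p)|.$$

By (ii), neither $q_a+b$ nor $q_a-b$ lies in $A$. This excludes (i) for $b$, and it also excludes $q_b=q_a$.

So (ii) holds for $b$, the vector $q_b$ is orthogonal to both $a$ and $q_a$, and $q_a+q_b\in A$. Applying (ii) for $a$ gives $(q_b,p)>(q_a,p)$. Applying it for $b$ gives the reverse inequality. This contradiction proves (b). ∎

## 6. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Let $A=A_1\sqcup A_2$, and let $C_i$ be the cone on which $A_i$ is positive. Both cones contain $\sum_{\alpha\in A}\alpha$, and every region has the form $C_1\cap(-C_2)$. If $A_1\perp A_2$, this region is congruent to $C_1\cap C_2$, so it has the same number of chambers. We must show that otherwise it has strictly fewer.

Fix a chamber $F$. For $g\in W$, put

$$N(g)=\{w\in W:\ wF\subseteq C_1,\ wgF\subseteq C_2\}.$$

Then $|N(1)|=\sigma(C_1\cap C_2)$ and $|N(w_0)|=\sigma(C_1\cap(-C_2))$, where $w_0$ is the longest element.

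Let $g$ cover $h$ in the right weak order. Then $g=s_\rho h$, where $H_\rho$ is the only hyperplane separating $gF$ from $hF$, and $\rho$ is positive on $F$ and on $hF$. We define an injection $N(g)\to N(h)$.

If $-w\rho\notin A_2$, then $w\in N(h)$, and we send $w$ to itself. If $\beta=-w\rho\in A_2$, we send $w$ to $w'=s_\beta w=ws_\rho$. Then $w'h=wg$. For $x\in wF$ we have $(\beta,x)<0$, so

$$(\alpha,s_\beta x)\ge(\alpha,x)>0\qquad(\alpha\in A_1).$$

Hence $w'\in N(h)$. Also $w'\notin N(g)$, because $\beta$ is negative on $w'gF=whF$. So the map is injective.

Now suppose that $A_1\not\perp A_2$. The facet normals of $C_2$ span the same space as $A_2$. So there are a facet normal $\beta\in A_2$ and a root $\alpha\in A_1$ with $(\alpha,\beta)>0$. Move a point of $C_1$ far in the direction $\beta$ and perturb it. This yields a chamber $w'F\subseteq C_1$ on which $\beta$ is positive and for which $s_\beta w'F\not\subseteq C_1$.

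Choose a chamber $w'hF\subseteq C_2$ having $H_\beta$ as a wall, and let $w'gF$ be its neighbour across that wall. Then $g$ covers $h$ and $w'\in N(h)$. Neither $w'$ nor $w's_\rho=s_\beta w'$ lies in $N(g)$, so this injection is not surjective. Every cover lies on a maximal chain from $1$ to $w_0$. Therefore $|N(w_0)|<|N(1)|$. ∎

**Proof of Corollary 3.** If the graph of the system is a tree, the signs of the roots can be chosen so that all inner products are nonnegative. Theorem 2 then applies with $c=1$.

It also applies with $c=1$ to every system in type $A_n$: such a system is the edge set of a tree, which we orient bipartitely. In type $I_2(p)$ with $p$ odd, no two roots are orthogonal, so it applies there too.

In every other irreducible type there is a root $\alpha$ such that $\Phi\cap\alpha^\perp$ spans $\alpha^\perp$. If $-1\in W$, this holds because the fixed space of $-s_\alpha$ is $\mathbb R\alpha$. The remaining types are $D_n$ with $n\ge5$ odd, and $E_6$. There $\Phi\cap\alpha^\perp$ has type $A_1\times D_{n-2}$ and $A_5$ respectively.

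Take $\alpha$ together with a basis of $\alpha^\perp$ consisting of roots. The group generated by the isometries $s_\alpha$ and $-1$ has order four and acts freely on the orthants. So at least four orthants are maximal. ∎

## 7. What is not proved here

I expect all three parts of Theorem 1 to hold for every finite reflection group. They are immediate for dihedral groups. The arguments above leave open part (a) for $E_8$, part (b) for $E_6,E_7,E_8,F_4$, and all three parts for $H_3$ and $H_4$. For $E_8$, inequality (5) proves (a) unless $\overline D$ contains both a root of $A(C)$ and a root of $-A(C)$.

## References

[BDHKL] G. Barkley, C. Defant, E. Hodges, N. Kravitz, M. Lee, *Bender–Knuth billiards in Coxeter groups*, arXiv:2401.17360.

[EHS] P. Edelman, T. Hibi, R. Stanley, *A recurrence for linear extensions*, Order 6 (1989), 15–18.

[GG1] C. Gaetz, Y. Gao, *The hull metric on Coxeter groups*, arXiv:2012.06841.

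[GG2] C. Gaetz, Y. Gao, *Separable elements and Bruhat orders*, arXiv:2610.22857.

[H] J. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[I] B. Iriarte, *Graph orientations and linear extensions*, Math. Oper. Res. 42 (2017); arXiv:1405.4880.

[Sa] K. Saito, *Principal Γ-cone for a tree*, arXiv preprint, 2005; Adv. Math. 212 (2007).

[Si] A. Sidorenko, *Inequalities for the number of linear extensions*, Order 8 (1991), 331–340.

[Sl] D. Slepian, *The one-sided barrier problem for Gaussian noise*, Bell System Tech. J. 41 (1962), 463–501.

[Sp] T. Springer, *Remarks on a combinatorial problem*, Nieuw Arch. Wisk. 19 (1971), 30–36.

[St1] G. Stachowiak, *The number of linear extensions of bipartite graphs*, Order 5 (1988), 257–259.

[St2] G. Stachowiak, *A relation between the comparability graph and the number of linear extensions*, Order 6 (1989), 241–244.

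[Sta] R. Stanley, *Two poset polytopes*, Discrete Comput. Geom. 1 (1986), 9–23.
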